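\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newcommand{\SMA}{\mathrm{SMA}}
\newcommand{\disj}{\mathrm{DISJ}}
\newcommand{\udisj}{\mathrm{UDISJ}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\title{Beyond the Square-Root Bound in\\ Simultaneous Merlin-Arthur Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
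\maketitle

\begin{abstract}
We determine the complexity of Disjointness and Inner Product in the \emph{simultaneous Merlin-Arthur} model. Here Alice and Bob use private coins and each send one message to a referee, who also receives a proof from an untrusted prover. Bottesch, Gavinsky, and Klauck (2015) solved $N$-bit Disjointness in this model at cost $O(N^{2/3}\log N)$. The best lower bound was $\Omega(\sqrt N)$, and to our knowledge no explicit function was known to need more. We prove that the exponent $2/3$ is correct. More precisely, a protocol with an $h$-bit proof and messages of lengths $v_A$ and $v_B$, all sublinear, must satisfy $h\cdot v_A\cdot v_B=\Omega(N^2)$. This holds even if both players read the proof and Alice's message is quantum. The tradeoff is tight up to logarithmic factors, and the complexity of Inner Product is exactly $\Theta(N^{2/3})$.

One step of the proof resembles the Equals-Index argument of Ghosh and Shah, which charges Bob's input to the prover. We charge Bob's random \emph{message} instead, after reducing its price by conditioning. We also obtain a lower bound for every function of small product discrepancy, the nearly exact value of each bit of shared randomness, and lower bounds for verifying streams that are summarized at two independent sites.
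\end{abstract}

\section{Introduction}

In a Merlin-Arthur (MA) communication protocol \cite{BFS86}, Alice and Bob hold $N$-bit inputs $x$ and $y$, and a prover called Merlin wants to convince them that $f(x,y)=1$. Merlin sees both inputs, but he must fix his proof before any coins are tossed. Such proofs are surprisingly useful. Disjointness and Inner Product need $\Omega(N)$ bits without Merlin, and only $O(\sqrt N\log N)$ bits with him \cite{AW09}. In that protocol Alice and Bob evaluate polynomials at a common random point. This paper asks what Merlin can do for players who have no way of agreeing on such a point.

\subsection{Motivation and Context}

\mypar{The square-root barrier} The standard method for MA lower bounds repeats the verification until the error is small enough for a union bound over all proofs. With an $h$-bit proof and $v$ bits of verification, the result is a proof-free protocol of cost $O(hv)$. Every function has a protocol of cost $O(N)$, so the method can show at best $h+v=\Omega(\sqrt N)$. Klauck \cite{Kla03} reached this bound in 2003. No larger bound is known for an explicit function \cite{Wat26}, even in the online model where only Alice and Merlin speak \cite{GS24}.

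\mypar{Simultaneous messages} A natural place to try to exceed $\sqrt N$ is the \emph{simultaneous Merlin-Arthur} (SMA) model of Bottesch, Gavinsky, and Klauck \cite{BGK15}. Alice and Bob toss private coins and each send one message to a referee, who uses the two messages to check the proof. Those authors showed that Equality and its negation cost $\Theta(\sqrt N)$ in this model. For Disjointness they gave a protocol of cost $O(N^{2/3}\log N)$, which left a polynomial gap to Klauck's bound. This suggests three questions.

\begin{itemize}
\item \emph{What is the SMA complexity of Disjointness?}
\item \emph{Does any explicit function have SMA complexity $\omega(\sqrt N)$?}
\item \emph{How many shared random bits are needed to bring the cost of Disjointness down to about $\sqrt N$?}
\end{itemize}
We answer all three, the first up to a logarithmic factor.

\mypar{Basic terminology} An $(h,v_A,v_B)$-protocol has a proof of length $h$ and messages of lengths $v_A$ and $v_B$. Its \emph{total cost} is $h+v_A+v_B$, and $\SMA(f)$ is the least total cost of a classical protocol for $f$. We identify strings in $\{0,1\}^N$ with subsets of $[N]$. The function $\disj_N(x,y)$ equals $1$ when $x\cap y=\emptyset$, and $\udisj_N$ is its restriction to inputs with $|x\cap y|\le1$. Inner Product is $\ip_N(x,y)=|x\cap y|\bmod 2$.

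\subsection{Our Results and Contributions}

Our main result is a tradeoff among the three lengths.

\begin{theorem}\label{thm:main}
Every $(h,v_A,v_B)$-SMA-protocol for $\udisj_N$ with $h,v_A,v_B\le N/1000$ satisfies
\[ h\cdot v_A\cdot v_B\ \ge\ \frac{N^2}{2\cdot 10^{9}}. \]
This holds even if Alice and Bob read the proof before speaking, and even if Alice's message consists of $v_A$ qubits.
\end{theorem}

The tradeoff is attained up to a factor of $O(\log^3N)$ (Lemma~\ref{lem:grid}). For the total cost we get the following.

\begin{corollary}\label{cor:total}
$\SMA(\disj_N)$ lies between $\Omega(N^{2/3})$ and $O(N^{2/3}\log N)$, and $\SMA(\ip_N)=\Theta(N^{2/3})$.
\end{corollary}

The method is not specific to these two functions. Discrepancy $2^{-d}$ is known to imply an MA lower bound of $\Omega(\sqrt d)$ (see \cite{Gav21}). For product distributions, we raise the exponent in the simultaneous model.

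\begin{theorem}\label{thm:disc}
If a total function $f$ has discrepancy at most $2^{-d}$ under some product distribution, then $\SMA(f)=\Omega(d^{2/3})$.
\end{theorem}

Next we let the players share a few random bits that Merlin cannot see. Up to a logarithmic factor overall, each such bit divides the cost by $2^{1/3}$ until the cost reaches $\sqrt N$.

\begin{theorem}\label{thm:shared}
With $\rho\le\frac12\log N$ shared random bits, the optimal total cost for each of $\disj_N$ and $\ip_N$ lies between $\Omega(K)$ and $O(K\log N)$, where $K=(N^2/2^\rho)^{1/3}$.
\end{theorem}

Finally, we consider stream verification when the data is split between two sites that choose their seeds independently.

\begin{theorem}\label{thm:streams}
A two-site scheme for the number of distinct items, or for the second frequency moment $F_2$, over the universe $[N]$ has total cost $\Omega(N^{2/3})$. For $F_2$ on streams of polynomial length, total cost $O(N^{2/3}\log N)$ suffices. A two-site scheme for detecting a triangle in an $n$-node graph has total cost $\Omega(n^{4/3})$.
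\end{theorem}

In comparison, a single verifier that reads all the data needs total cost $\widetilde O(\sqrt N)$ for $F_2$ \cite{CCMT14} and $\widetilde O(n)$ for counting triangles \cite{Tha16}.

Our argument needs Alice's and Bob's coins to be independent. It does not give an $\omega(\sqrt N)$ bound for online or two-way MA communication, which remains open. It also does not cover a quantum proof or two quantum players.

\subsection{Related Work}

Babai, Frankl, and Simon \cite{BFS86} introduced MA communication. Klauck \cite{Kla03} proved the $\Omega(\sqrt N)$ bound for Disjointness, and Aaronson and Wigderson \cite{AW09} nearly matched it. Chen \cite{Che20} later reduced their logarithmic overhead. Gavinsky \cite{Gav21} showed that an $\omega(\sqrt N)$ bound for general MA must either exploit a certain uniformity of the model or say something new about Arthur-Merlin communication. Chakrabarti et al.\ \cite{CCMT14} developed the online model and its streaming counterpart. Ghosh and Shah \cite{GS24} proved the online tradeoff $(h+q)v=\Omega(pq)$ for their Equals-Index problem, and one step of our proof resembles their argument.

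The simultaneous model without Merlin goes back to Yao \cite{Yao79}. With private coins, Equality costs $\Theta(\sqrt N)$ there \cite{Amb96,NS96,BK97}. The work closest to ours is \cite{BGK15}, which calls our model RRR, or QRR when Alice is quantum, and shows the proof only to the referee. Its lower bounds condition on repeated runs of Bob until the two messages are nearly independent. We borrow this conditioning for one of our two steps. Used alone, it takes about $v_A$ runs of $v_B$ bits each, and so it also stops at $\sqrt N$.

Conditioning to remove correlations is known elsewhere as pinning or correlation rounding \cite{Mon08,RT12}. A related gain from using samples on both sides appears in birthday repetition \cite{MR17}. Our input distribution for Disjointness, and the device of switching the owner of one coordinate, come from \cite{Raz92,BJKS04}. Our upper bounds adapt known protocols \cite{Fre77,Amb96,AW09,BGK15} and are included to establish tightness.

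\subsection{Technical Overview}

\mypar{Charging Bob's side to the prover} In Equals-Index, Alice has $p$ strings of $q$ bits, and Bob wants to know whether the $j$th one equals his string $y$. Ghosh and Shah \cite{GS24} let Merlin supply $y$. A protocol with $h$ bits of help thereby becomes a protocol for Index on $pq$ bits with $h+q$ bits of help. One way to read this is that data on Bob's side can be treated as help, at a price equal to the number of bits that tie it to Alice's input. If the total price is $q$ and Alice has $N$ bits, her message should need about $N/q$ bits.

Our proof treats Bob's message in a similar way. Having Merlin literally send that message would be unsound, because he would then choose Bob's coins. So we supply it only in the analysis. We sample about $v_A$ imitations of Bob's message from its conditional distribution given \emph{Alice's} input, and we condition on them. This makes the two real messages nearly independent. An imitation costs only its mutual information $q$ with Alice's input, however long it is (Lemma~\ref{lem:supply}).

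\mypar{Lowering the price} Suppose the inputs start out independent. Conditioning on the proof creates at most $h$ bits of mutual information between them. All runs of Bob draw on these same $h$ bits. We can afford to condition on about $N/v_B$ real runs, and after a suitable number of them the next run has price only $q\approx hv_B/N$ (Lemma~\ref{lem:dilute}). The imitations then cost about $hv_Av_B/N$ bits in total. If $hv_Av_B\ll N^2$, we have made the messages nearly independent while learning little about either input.

\mypar{Forging an intersection} We can now resample Alice's input without the referee noticing. For a function of small discrepancy, this gives a $0$-input about half the time. Disjointness needs more care, because its hard distribution becomes a product only after each coordinate is assigned to one player, and resampling within that assignment never creates an intersection. We therefore take Bob's input from an experiment in which he owns a random coordinate $J$, and resample Alice's input as if she owned $J$. A short hybrid argument shows that the referee still accepts too often.

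\subsection{Paper Organization}
Section~\ref{sec:models} defines the models, and Section~\ref{sec:prelim} collects facts from information theory. Section~\ref{sec:lower} proves all the lower bounds. Section~\ref{sec:upper} gives the matching protocols.

\section{Models, Notation, and Terminology}\label{sec:models}

\subsection{Models}

\mypar{SMA communication} Let $h,v_A,v_B$ be positive integers. Merlin chooses a proof $w\in\{0,1\}^h$. Alice sends a register of $v_A$ qubits in a state $\alpha(x,w)$. Independently, Bob sends a string $m\in\{0,1\}^{v_B}$ with probability $\beta(m\mid y,w)$. The referee measures Alice's register with an accepting operator $R_{w,m}$ whose eigenvalues lie in $[0,1]$. The acceptance probability is
\[ \acc(x,y,w)=\sum_m\beta(m\mid y,w)\,\tr\big(R_{w,m}\,\alpha(x,w)\big). \]
The protocol \emph{solves} a possibly partial function $f$ if the following hold.
\begin{itemize}
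\item (Completeness) Each $1$-input has an \emph{honest proof} $w(x,y)$ with $\acc(x,y,w(x,y))\ge2/3$.
\item (Soundness) Each $0$-input has $\acc(x,y,w)\le1/3$ for every $w$.
\end{itemize}
The protocol is \emph{classical} if all these matrices are diagonal. In that case $\alpha(x,w)$ is simply the distribution of a $v_A$-bit message. Our upper bounds are classical, and in them only the referee reads the proof.

In a protocol with $\rho$ \emph{shared random bits}, $\alpha$, $\beta$ and $R$ may also depend on a uniform seed in $\{0,1\}^\rho$ that is drawn after the proof is fixed.

\mypar{Two-site schemes} Each of two sites makes one pass over its own stream, using its own coins and at most $v$ bits of memory. A coordinator receives both final memory states and an $h$-bit proof, and it outputs either a value or $\bot$. For every pair of streams, some proof must yield the correct value for their union with probability at least $2/3$. No proof may yield an incorrect value with probability above $1/3$. The total cost is $h+v$.

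\subsection{Notation and Terminology}

Logarithms are binary, and all random variables have finite range. We write $I(\cdot\,;\cdot\mid\cdot)$ for mutual information and $\KL$ for relative entropy. An event listed in a condition means that the quantity is computed given that event. The only object that may be quantum is Alice's message $A$, and we never condition on it. A reader interested only in classical protocols can treat $A$ as a random string.

The discrepancy $\disc_\mu(f)$ is the maximum of $|\E_\mu[\phi(x)\psi(y)(-1)^{f(x,y)}]|$ over $\{0,1\}$-valued $\phi$ and $\psi$. By convexity, allowing values in $[0,1]$ does not change this maximum.

\section{Preliminaries}\label{sec:prelim}

We use nonnegativity of mutual information, the chain rule, data processing, and the following standard facts (see, e.g., \cite{Wil17}).

\begin{fact}\label{fact:info}
Let $C,X,X_i,B_i$ be classical, and let $M$ be classical, quantum, or a combination of the two.
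\begin{enumerate}
\item[(a)] If $M$ has $\ell$ bits or qubits, then $I(X;M\mid C)\le\ell$.
\item[(b)] If $X_1,\dots,X_k$ are independent, then $\sum_iI(X_i;M)\le I(X_1,\dots,X_k;M)$.
\item[(c)] If $B_1,\dots,B_k$ are independent given $(C,X)$, then $I(X;B_1,\dots,B_k\mid C)\le\sum_iI(X;B_i\mid C)$.
\end{enumerate}
\end{fact}

\begin{fact}[Consequences of Pinsker's inequality]\label{fact:pinsker}
\leavevmode
\begin{enumerate}
\item[(a)] If $U$ is a uniform bit, $M$ is classical, and $g$ takes values in $[0,1]$, then
\[ \big|\E[g(M)\mid U=1]-\E[g(M)\mid U=0]\big|\le\sqrt{2I(U;M)}. \]
\item[(b)] Let $Z$ and $B$ be classical. For each value of $Z$, replace the conditional state of $(A,B)$ by the product of its two marginals. This changes the acceptance probability of any test on $(Z,A,B)$ by at most $\sqrt{I(A;B\mid Z)/2}$.
\end{enumerate}
\end{fact}

\section{SMA Lower Bound for Disjointness and its Implications}\label{sec:lower}

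\subsection{The Decoupling Lemma}

We begin with an information-theoretic analogue of letting the prover supply Bob's side.

\begin{lemma}\label{lem:supply}
Let $C,X,B$ be classical with $I(X;B\mid C)\le q$. Let $A$ be a register of $v$ qubits whose state, given $(C,X,B)$, depends only on $(C,X)$. For every integer $r\ge1$ there is a conditional distribution $\kappa$ such that a variable $V$ drawn from $\kappa(\cdot\mid C,X)$ with fresh randomness satisfies
\[ I(X;V\mid C)\le rq\qquad\text{and}\qquad I(A;B\mid C,V)\le v/r. \]
\end{lemma}

\begin{proof}
Draw $B'_1,\dots,B'_r$ independently from the distribution of $B$ given $(C,X)$. By the chain rule and Fact~\ref{fact:info}(a),
\[ \sum_{i=1}^rI(A;B'_i\mid C,B'_{<i})=I(A;B'_1,\dots,B'_r\mid C)\le v. \]
Fix an index $i$ whose term is at most $v/r$, and put $V=B'_{<i}$. The tuples $(C,X,V,B,A)$ and $(C,X,V,B'_i,A)$ have the same joint state, which gives the second inequality. Fact~\ref{fact:info}(c) gives $I(X;V\mid C)\le(i-1)q$.
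\end{proof}

Now fix an $(h,v_A,v_B)$-protocol for a function $f$. Let $(S,X,Y)$ be random variables such that $f(X,Y)=1$ always holds and $I(X;Y\mid S)\le q_0$. Let $W=w(X,Y)$ be the honest proof, and let $A$ be Alice's message on $(X,W)$. Let $B_1,B_2,\dots$ be Bob's messages in independent runs on $(Y,W)$.

\begin{lemma}\label{lem:dilute}
For every integer $t\ge1$ there is an $\ell\in[t]$ with $I(X;B_\ell\mid S,W,B_{<\ell})\le(h+q_0)/t$.
\end{lemma}

\begin{proof}
The runs are generated from $(Y,W)$ with fresh randomness. Hence
\begin{align*}
\sum_{\ell=1}^tI(X;B_\ell\mid S,W,B_{<\ell})&=I(X;B_1,\dots,B_t\mid S,W)\le I(X;Y\mid S,W)\\
&\le I(X;Y,W\mid S)=I(X;Y\mid S)+I(X;W\mid S,Y)\le q_0+h.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Decoupling lemma]\label{lem:decouple}
For all integers $t,r\ge1$ there are classical variables $P,B,V$ with the following properties, where $Z=(S,P,V)$.
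\begin{enumerate}
\item[(D1)] $P$ contains $W$, and $(P,B)$ has at most $h+tv_B$ bits. The distribution of $(P,B)$ given $(S,X,Y)$ depends only on $(X,Y)$.
\item[(D2)] $V$ is drawn from some $\kappa(\cdot\mid S,P,X)$ with fresh randomness. Given $(S,X,Y,P,V)$, the variable $B$ has distribution $\beta(\cdot\mid Y,W)$.
\item[(D3)] $I(X;V\mid S,P)\le r(h+q_0)/t$.
\item[(D4)] $I(A;B\mid Z)\le v_A/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell$ from Lemma~\ref{lem:dilute}, and set $P=(W,B_{<\ell})$ and $B=B_\ell$. Given all the classical variables, the state of $A$ is $\alpha(X,W)$. This is the step that uses the absence of shared randomness. We may therefore apply Lemma~\ref{lem:supply} with $C=(S,P)$ and $q=(h+q_0)/t$, which yields $V$, (D3) and (D4). Properties (D1) and (D2) hold by construction.
\end{proof}

\subsection{The Disjointness Problem}

We now prove Theorem~\ref{thm:main}. Put $\gamma=10^{-3}$. Suppose for a contradiction that some protocol solves $\udisj_N$ with $h,v_A,v_B\le\gamma N$ and $hv_Av_B<\gamma^3N^2/2$.

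\mypar{The input distribution} Choose $S\subseteq[N]$ uniformly. Given $S$, choose $X\subseteq S$ and $Y\subseteq[N]\setminus S$ uniformly and independently. The sets $X$ and $Y$ are disjoint, and $I(X;Y\mid S)=0$.

Apply Lemma~\ref{lem:decouple} with $q_0=0$, $r=v_A/\gamma$ and $t=\lfloor\gamma N/v_B\rfloor$. Since $\gamma N/v_B\ge1$, we have $t\ge\gamma N/(2v_B)$. Thus $(P,B)$ has at most $2\gamma N$ bits, and
\begin{equation}\label{eq:budget}
I(X;V\mid S,P)\le\frac{2hv_Av_B}{\gamma^2N}\le\gamma N,\qquad I(A;B\mid Z)\le\gamma.
\end{equation}

Let $J\in[N]$ be uniform and independent of everything above. Define the events $\cA=\{J\in S\}$ and $\cB=\{J\notin S\}$. For $b\in\{0,1\}$, define
\[ \cA_b=\cA\cap\{X_J=b\},\qquad\cB_b=\cB\cap\{Y_J=b\}. \]
Each of these last four events has probability $1/4$.

\begin{claim}\label{clm:info}
The following bounds hold.
\begin{enumerate}
\item[(a)] $I(Y_J;\,J,S,X,P,B\mid\cB)\le4\gamma$.
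\item[(b)] $I(X_J;\,J,Z,B,A\mid\cA)\le8\gamma$.
\item[(c)] $I(A;B\mid J,Z,\cA_1)\le20\gamma$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Given $\cB$, the pair $(S,J)$ takes each value $(s,j)$ with $j\notin s$ with probability $2\Pr[S=s]/N$. The bit $Y_J$ is uniform and independent of this pair. By Fact~\ref{fact:info}(b), the quantity in (a) therefore equals
\[ \frac2N\sum_s\Pr[S=s]\sum_{j\notin s}I(Y_j;X,P,B\mid S=s)\ \le\ \frac2N\,I(Y;X,P,B\mid S). \]
Since $I(X;Y\mid S)=0$, we have $I(Y;X,P,B\mid S)=I(Y;P,B\mid S,X)\le2\gamma N$.

(b) In the same way, the quantity in (b) is at most $\frac2NI(X;P,V,B,A\mid S)$. By the chain rule,
\[ I(X;P,V,B,A\mid S)=I(X;P\mid S)+I(X;V\mid S,P)+I(X;B\mid Z)+I(X;A\mid Z,B). \]
The first and third terms sum to at most $2\gamma N$, the bound on the length of $(P,B)$. The second is at most $\gamma N$ by \eqref{eq:budget}. The fourth is at most $v_A\le\gamma N$.

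(c) Conditioning on $\cA$ at most doubles the probability of each value of $Z$. Since $Z$ contains $S$, the state of $(A,B)$ given $Z$ is unaffected by also conditioning on $J$ and $\cA$. So \eqref{eq:budget} gives $I(A;B\mid J,Z,\cA)\le2\gamma$. Using (b),
\begin{align*}
I(A;B\mid J,Z,X_J,\cA)&\le I(A;B,X_J\mid J,Z,\cA)\\
&=I(A;B\mid J,Z,\cA)+I(A;X_J\mid J,Z,B,\cA)\le10\gamma.
\end{align*}
The left side is the average of $I(A;B\mid J,Z,\cA_0)$ and $I(A;B\mid J,Z,\cA_1)$, and both are nonnegative.
\end{proof}

\mypar{The forged input} Define $\kappa(\cdot\mid s,p,x)$ arbitrarily on triples of probability zero. Consider the following procedure, whose arguments $(j,s,x,p)$ satisfy $j\in s$.
\begin{enumerate}
\item Draw $V'$ from $\kappa(\cdot\mid s,p,x)$, and put $z=(s,p,V')$.
\item Draw $X'$ from the distribution of $X$ given $Z=z$ and $X_j=1$. If this condition has probability zero, put $X'=\{j\}$.
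\end{enumerate}
The output always satisfies $j\in X'\subseteq s$. With $w$ denoting the proof contained in $p$, define
\[ \varphi(j,s,x,p,m)=\E_{X'}\tr\big(R_{w,m}\,\alpha(X',w)\big),\qquad \Phi=\varphi(J,\,S\cup\{J\},\,X,\,P,\,B). \]
Thus $\Phi\in[0,1]$ is the probability that the referee accepts when Alice's input is replaced by the forged one. We follow its expectation through the events $\cB_1,\cB_0,\cA_0,\cA_1$.

\begin{claim}\label{clm:hybrid}
The following statements hold.
\begin{enumerate}
\item[(i)] $\E[\Phi\mid\cB_1]\le1/3$.
\item[(ii)] $\E[\Phi\mid\cB_0]\le\E[\Phi\mid\cB_1]+\sqrt{8\gamma}$.
\item[(iii)] $\E[\Phi\mid\cA_0]=\E[\Phi\mid\cB_0]$.
\item[(iv)] $\E[\Phi\mid\cA_1]\le\E[\Phi\mid\cA_0]+\sqrt{16\gamma}$.
\item[(v)] $\E[\Phi\mid\cA_1]\ge2/3-\sqrt{10\gamma}$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) On $\cB_1$ we have $J\in Y\subseteq[N]\setminus S$ and $J\in X'\subseteq S\cup\{J\}$. So $X'\cap Y=\{J\}$, and $(X',Y)$ is a $0$-input of $\udisj_N$. Neither the event $\cB_1$ nor the procedure looks at $B$. By (D2), the variable $B$ therefore still has distribution $\beta(\cdot\mid Y,W)$ given $\cB_1$ and $(X',Y,W)$. Soundness now gives
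\[ \E[\Phi\mid\cB_1]=\E[\acc(X',Y,W)\mid\cB_1]\le1/3. \]

(ii) The variable $\Phi$ is a function of $(J,S,X,P,B)$. Apply Fact~\ref{fact:pinsker}(a) and Claim~\ref{clm:info}(a).

(iii) Under both $\cA_0$ and $\cB_0$, the index $J$ is uniform, $X_J=Y_J=0$, and the other coordinates of $(S,X,Y)$ have their original distribution. So $(J,S\cup\{J\},X,Y)$ has the same distribution under the two events. By (D1), this remains true when we append $(P,B)$.

(iv) Let $\sigma_{z,j}$ be the average of $\alpha(X',w)$ over Step~2 of the procedure, for fixed $z$ and $j$. Put $\Psi=\tr(R_{W,B}\,\sigma_{Z,J})$. On $\cA$ we have $S\cup\{J\}=S$, so $V'$ and $V$ have the same distribution given $(J,S,X,Y,P,B)$. Hence
\[ \E[\Phi\mid\cA_b]=\E[\Psi\mid\cA_b]\qquad\text{for }b\in\{0,1\}. \]
The variable $\Psi$ is a $[0,1]$-valued function of $(J,Z,B)$. Apply Fact~\ref{fact:pinsker}(a) and Claim~\ref{clm:info}(b).

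(v) Given $\cA_1$, the referee accepts the real messages $(A,B)$ with probability $\E[\acc(X,Y,W)\mid\cA_1]\ge2/3$. Given also $Z=z$ and $J=j$, the marginal state of $A$ is exactly $\sigma_{z,j}$. So $\E[\Psi\mid\cA_1]$ is the acceptance probability after $(A,B)$ is replaced by the product of its marginals given $(J,Z)$. By Fact~\ref{fact:pinsker}(b) and Claim~\ref{clm:info}(c), this replacement loses at most $\sqrt{10\gamma}$. Finally, $\E[\Psi\mid\cA_1]=\E[\Phi\mid\cA_1]$, as shown in (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Chaining the five parts of Claim~\ref{clm:hybrid} gives
\[ \frac13\le\big(\sqrt8+4+\sqrt{10}\big)\sqrt\gamma<10\sqrt\gamma<0.32, \]
which is a contradiction.
\end{proof}

\subsection{Implications of the Lower Bounds}

\subsubsection{Total Cost and Inner Product}

\begin{proof}[Proof of the lower bounds in Corollary~\ref{cor:total}]
By Theorem~\ref{thm:main}, a protocol for $\udisj_N$ of total cost $\tau$ has $\tau>N/1000$ or $\tau^3=\Omega(N^2)$. A protocol for $\disj_N$ solves $\udisj_N$ directly. A protocol for $\ip_N$ solves $\udisj_{N-1}$ once both players append a $1$ to their inputs.
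\end{proof}

\subsubsection{Functions of Small Discrepancy}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Let $\mu=\mu_1\times\mu_2$ satisfy $\disc_\mu(f)\le2^{-d}$. We may assume $d\ge4$. Repeat the verification a constant number of times with the same proof, so that both errors are at most $0.01$. Let $\tau$ be the resulting total cost.

Let $(X,Y)$ have the distribution $\lambda$ obtained by conditioning $\mu$ on $f=1$. The discrepancy bound gives $\mu(f=1)\ge1/4$, so $\KL(\lambda\|\mu)\le2$. Every joint distribution $\pi$ with marginals $\pi_1,\pi_2$ satisfies
\begin{equation}\label{eq:split}
\KL(\pi\|\mu)=I_\pi(X;Y)+\KL(\pi_1\|\mu_1)+\KL(\pi_2\|\mu_2).
\end{equation}
In particular $I(X;Y)\le2$. Apply Lemma~\ref{lem:decouple} with $S$ constant, $q_0=2$, $t=\lceil\sqrt\tau\rceil$ and $r=50\tau$. Let $\lambda_z$ be the distribution of $(X,Y)$ given $Z=z$. By (D1)--(D3),
\[ \Lambda:=\E\,\KL(\lambda_Z\|\mu)=\KL(\lambda\|\mu)+I(X,Y;Z)\le2+(h+tv_B)+\frac{r(h+2)}t=O(\tau^{3/2}). \]

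Draw $X'$ from the distribution of $X$ given $Z$, with fresh randomness. By (D2), (D4) and Fact~\ref{fact:pinsker}(b), we have $\E\,\acc(X',Y,W)\ge0.99-0.1$. Soundness then forces $\Pr[f(X',Y)=1]\ge0.88$, and so
\begin{equation}\label{eq:bias}
\big|\E(-1)^{f(X',Y)}\big|\ge0.76.
\end{equation}

Given $Z=z$, the variables $X'$ and $Y$ are independent. Let $\phi_z$ and $\psi_z$ be their densities with respect to $\mu_1$ and $\mu_2$. The negative part of $\log\phi_z(X')$ has mean at most $1$, because $u\log(1/u)\le1$ on $[0,1]$. The same holds for $\log\psi_z(Y)$. By \eqref{eq:split} and Markov's inequality, the probability that $\phi_Z(X')$ or $\psi_Z(Y)$ exceeds $2^{d/4}$ is at most $4(\Lambda+2)/d$.

By the discrepancy bound, the outcomes where both densities are at most $2^{d/4}$ contribute at most $2^{d/2}\cdot2^{-d}\le1/4$ to the left side of \eqref{eq:bias}. Hence $0.76\le1/4+4(\Lambda+2)/d$, which gives $d=O(\tau^{3/2})$.
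\end{proof}

\subsubsection{Limited Shared Randomness}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:shared}]
As above, it suffices to treat $\udisj_N$. Take a protocol of total cost $\tau$ with $\rho$ shared bits. Let Bob draw the seed privately and attach it to his message. Let Alice send one message for each of the $2^\rho$ seeds. The referee uses the one that matches Bob's seed. This is an SMA protocol with $h\le\tau$, $v_A\le2^\rho\tau$ and $v_B\le\tau+\rho$.

By Theorem~\ref{thm:main}, either $2^\rho(\tau+\rho)>N/1000$ or $2^\rho(\tau+\rho)^3=\Omega(N^2)$. Since $2^\rho\le\sqrt N$, we have $\sqrt N\le K\le N/2^\rho$. Both cases therefore give $\tau+\rho=\Omega(K)$, and $\rho=o(K)$.
\end{proof}

\subsubsection{Streams at Two Sites}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:streams}]
Alice and Bob run the two sites on the elements of $x$ and of $y$. They send the memory states together with $|x|$ and $|y|$. The union of the streams has $|x|+|y|-|x\cap y|$ distinct items, and its second moment is $|x|+|y|+2|x\cap y|$. In either case the referee accepts exactly when the coordinator outputs $|x|+|y|$. This solves $\disj_N$ at total cost $h+2v+O(\log N)$, so Corollary~\ref{cor:total} applies.

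For triangles, let $k=\lfloor n/3\rfloor$, index $x$ and $y$ by $[k]^2$, and take nodes $a_i,b_i,c_i$ for $i\in[k]$. Alice streams all edges $\{b_j,c_j\}$, and the edges $\{a_i,b_j\}$ with $x_{ij}=1$. Bob streams the edges $\{a_i,c_j\}$ with $y_{ij}=1$. The triangles are exactly the sets $\{a_i,b_j,c_j\}$ with $x_{ij}=y_{ij}=1$. So the scheme solves $\disj_{k^2}$, and its total cost is $\Omega(n^{4/3})$.
\end{proof}

\section{Matching SMA Protocols}\label{sec:upper}

\subsection{Inner Product}

Freivalds' test \cite{Fre77} gives a protocol with no logarithmic loss.

\begin{lemma}\label{lem:ip}
For every integer $1\le k\le\sqrt N$, the function $\ip_N$ has a $(k^2,O(N/k),O(N/k))$-SMA-protocol.
\end{lemma}

\begin{proof}
Pad $x$ and $y$ with zeros and arrange them as $k\times\lceil N/k\rceil$ matrices $M_x,M_y$ over $\F_2$. Then $\ip_N(x,y)=\tr(M_xM_y^\top)$. Merlin sends a $k\times k$ matrix $G$, claimed to be $M_xM_y^\top$. Alice sends $(a,a^\top M_x)$ and Bob sends $(b,b^\top M_y)$, where $a,b\in\F_2^k$ are uniform and private. Each message has $O(k+N/k)=O(N/k)$ bits.

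The referee checks that $\tr G=1$ and that $a^\top Gb=(a^\top M_x)(b^\top M_y)^\top$. On a $1$-input the correct matrix always passes. On a $0$-input, a matrix of trace $1$ is incorrect, so it fails the second check with probability at least $1/4$. Four independent repetitions give soundness error $(3/4)^4<1/3$.
\end{proof}

\subsection{Intersection Size}

The next protocol runs the test of \cite{AW09} on a grid of evaluation points, in the manner of \cite{Amb96}. With $\rho=0$ and balanced parameters it recovers the bound of \cite{BGK15}.

\begin{lemma}\label{lem:grid}
Let $k_A,k_B\ge1$ and $\rho\ge0$ be integers with $k:=2^\rho k_Ak_B\le N$. With $\rho$ shared random bits, the value $|x\cap y|$ can be verified with
\[ h=O(k\log N),\qquad v_A=O\Big(\frac{N\log N}{2^\rho k_A}\Big),\qquad v_B=O\Big(\frac{N\log N}{2^\rho k_B}\Big). \]
\end{lemma}

\begin{proof}
Fix a prime $p\in(8N,16N]$, and arrange the padded inputs as $k\times\lceil N/k\rceil$ matrices. For each column $c$, let $\tilde x_c$ and $\tilde y_c$ be the polynomials over $\F_p$ of degree below $k$ whose values at $1,\dots,k$ are the entries of that column. The polynomial $G=\sum_c\tilde x_c\tilde y_c$ has degree below $2k$. The sum $\sum_{i=1}^kG(i)$ equals $|x\cap y|$ modulo $p$, which determines $|x\cap y|$. Merlin sends a polynomial of degree below $2k$, claimed to be $G$.

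Label $8k$ distinct field elements as $\xi_{u,a,b}$, where $u\in\{0,1\}^\rho$, $a\in[2k_A]$ and $b\in[4k_B]$. Let $u$ be the shared seed. Alice picks $a$ at random and sends it with the values $\tilde x_c(\xi_{u,a,b'})$ for all $c$ and $b'$. Bob picks $b$ at random and sends it with the values $\tilde y_c(\xi_{u,a',b})$ for all $c$ and $a'$. These messages have the stated lengths.

The referee computes $G(\xi_{u,a,b})$ and compares it with the value of Merlin's polynomial. The correct polynomial always passes. The point is uniform among $8k$ points, so an incorrect polynomial passes with probability at most $1/4$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:total} and Theorems~\ref{thm:shared} and~\ref{thm:streams}]
Lemma~\ref{lem:ip} with $k=\lfloor N^{1/3}\rfloor$ gives $\SMA(\ip_N)=O(N^{2/3})$. Lemma~\ref{lem:grid} with $k_A=k_B=\lfloor(N/4^\rho)^{1/3}\rfloor$ gives total cost $O(K\log N)$ for both $\disj_N$ and $\ip_N$. At $\rho=0$ this is $O(N^{2/3}\log N)$.

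For $F_2$, use the same parameters with $\rho=0$, and let $x$ and $y$ be the frequency vectors at the two sites. Replace $G$ by $\sum_c(\tilde x_c+\tilde y_c)^2$. Choose a prime $p=N^{O(1)}$ that exceeds both $8N$ and the square of the bound on the total stream length. Every value that a site must send is a linear function of its frequency vector, so the site can maintain it as the stream arrives.
\end{proof}

\begin{thebibliography}{CCMT14}

\bibitem[Amb96]{Amb96} A.~Ambainis. Communication complexity in a 3-computer model. \emph{Algorithmica}, 16(3), 1996.

\bibitem[AW09]{AW09} S.~Aaronson and A.~Wigderson. Algebrization: A new barrier in complexity theory. \emph{ACM Transactions on Computation Theory}, 1(1), 2009.

\bibitem[BFS86]{BFS86} L.~Babai, P.~Frankl, and J.~Simon. Complexity classes in communication complexity theory. In \emph{FOCS}, 1986.

\bibitem[BGK15]{BGK15} R.~C. Bottesch, D.~Gavinsky, and H.~Klauck. Equality, revisited. In \emph{MFCS}, 2015. Full version: arXiv:1511.01211; the Disjointness protocol is in Section~9.

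\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{Journal of Computer and System Sciences}, 68(4), 2004.

\bibitem[BK97]{BK97} L.~Babai and P.~G. Kimmel. Randomized simultaneous messages: Solution of a problem of Yao in communication complexity. In \emph{CCC}, 1997.

\bibitem[CCMT14]{CCMT14} A.~Chakrabarti, G.~Cormode, A.~McGregor, and J.~Thaler. Annotations in data streams. \emph{ACM Transactions on Algorithms}, 11(1), 2014.

\bibitem[Che20]{Che20} L.~Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. \emph{Theory of Computing}, 16(4), 2020.

\bibitem[Fre77]{Fre77} R.~Freivalds. Probabilistic machines can use less running time. In \emph{IFIP Congress}, 1977.

\bibitem[Gav21]{Gav21} D.~Gavinsky. The layer complexity of Arthur-Merlin-like communication. \emph{Theory of Computing}, 17(8), 2021.

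\bibitem[GS24]{GS24} P.~Ghosh and V.~Shah. New lower bounds in Merlin-Arthur communication and graph streaming verification. In \emph{ITCS}, 2024.

\bibitem[Kla03]{Kla03} H.~Klauck. Rectangle size bounds and threshold covers in communication complexity. In \emph{CCC}, 2003.

\bibitem[Mon08]{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19(4), 2008.

\bibitem[MR17]{MR17} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.

\bibitem[NS96]{NS96} I.~Newman and M.~Szegedy. Public vs.\ private coin flips in one round communication games. In \emph{STOC}, 1996.

\bibitem[Raz92]{Raz92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoretical Computer Science}, 106(2), 1992.

\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

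\bibitem[Tha16]{Tha16} J.~Thaler. Semi-streaming algorithms for annotated graph streams. In \emph{ICALP}, 2016.

\bibitem[Wat26]{Wat26} T.~Watson. Pseudodeterminism and $\mathrm{MA}\ne\mathrm{NP}^{\mathrm{BPP}}$ in communication complexity. arXiv:2608.26425, 2026.

\bibitem[Wil17]{Wil17} M.~M. Wilde. \emph{Quantum Information Theory}. Cambridge University Press, second edition, 2017.

\bibitem[Yao79]{Yao79} A.~C.-C. Yao. Some complexity questions related to distributive computing. In \emph{STOC}, 1979.

\end{thebibliography}

\end{document}
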